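\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\M}{\mathscr{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\sqle}{\sqsubseteq}
\newcommand{\Th}[1]{Th(#1)}
\newcommand{\Thle}[1]{Th_{\sqle}(#1)}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Eq}{\mathbf{Eq}}
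\newcommand{\Suc}{\mathbf{Succ}}
\newcommand{\Halt}{\mathrm{Halt}}

\title{Approximate identities versus recursively enumerable $\lambda$-theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a domain-theoretic model of the untyped $\lambda$-calculus have a
recursively enumerable (r.e.) theory? Berline, Manzonetto and Salibra showed
that an effective model has a non r.e.\ order theory, and an equational theory
different from $\lambda_\beta$ and $\lambda_{\beta\eta}$. We give a short proof
of their theorem by an explicit reduction from the halting problem. It rests on
the pigeonhole principle and on the fact that the identity of a Scott domain is
a directed supremum of functions with finite range. Effectivity plays no role,
and the conclusion is stronger: the \emph{equational} theory is non r.e.\ for
every reflexive Scott domain, in particular for every graph model, and for every
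stable or strongly stable model.
\end{abstract}

\noindent\textbf{key words}: $\lambda$-calculus, effective $\lambda$-models,
Scott domains, stable semantics, graph models, recursively enumerable
$\lambda$-theories.

\section{Introduction}

\subsection{Models and their theories}

A partially ordered model $\M$ of the untyped $\lambda$-calculus determines two
sets of pairs of terms: the set $\Th{\M}$ of equations it satisfies, and the set
$\Thle{\M}$ of inequalities it satisfies. We consider models in the continuous
semantics of Scott, in the stable semantics of Berry \cite{Berry78}, and in the
strongly stable semantics of Bucciarelli and Ehrhard \cite{BE91,BE94}. Models
are always assumed to have at least two elements.

\subsection{The problem and the known results}

\textbf{The original question.} Honsell and Ronchi Della Rocca asked whether a
continuous model can have exactly $\lambda_\beta$ or $\lambda_{\beta\eta}$ as
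its theory \cite{HR92,TLCA}. Both theories are r.e., and Berline, Manzonetto and
Salibra conjectured that no model in any of the three semantics has an r.e.\
equational theory \cite[Conjecture~1]{BMS}.

\medskip\noindent
\textbf{Effective models.} The main theorem of \cite{BMS} concerns
\emph{effective} models. These are the models, in any of the three semantics,
which are carried by a Scott domain with a numeration of its compact elements and
which satisfy certain computability conditions.

\begin{thm}[{\cite[Theorem~1]{BMS}}]\label{thm:BMS}
Every effective model $\M$ has the following properties.
\begin{itemize}
\item[(i)] Its order theory is not r.e.
\item[(ii)] Its equational theory is neither $\lambda_\beta$ nor
$\lambda_{\beta\eta}$.
\item[(iii)] Its equational theory is not r.e.\ if some term denotes $\bot$.
\item[(iv)] Its equational theory is not r.e.\ if the denotation of some term has
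only finitely many $\lambda$-definable elements below it.
\end{itemize}
\end{thm}

The proof in \cite{BMS} uses the computability theory of effective domains to
show that terms denote r.e.\ elements, uniformly, and that normal terms denote
decidable ones. Hence the terms below a normal term form a co-r.e.\ set, to which
Visser's theorem on intersections of co-r.e.\ sets \cite{Visser80} applies.
Item~(ii) also needs Selinger's theorem that the term algebras of $\lambda_\beta$
and $\lambda_{\beta\eta}$ cannot be non-trivially ordered \cite{Selinger03}.

\medskip\noindent
\textbf{Other classes of models.} With further work, it is shown in
\cite[Theorems~2, 4 and~5]{BMS} that the following are not r.e.: the equational
theory of an effective stable or strongly stable model, the order theory of any
graph model, and the equational theory of a graph model freely generated by a
finite partial web. Carraro and Salibra \cite{CS09}, using webs built on
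information systems, then showed that extensional reflexive Scott domains have
non r.e.\ order theories, and that they all satisfy some equation outside
$\lambda_{\beta\eta}$. To our knowledge, \cite{BMS} and \cite{CS09} are the
closest earlier works.

\subsection{Methodology}

1) \emph{Approximate the identity.} Consider a program which is given a function
$z$, searches for an $n$ with $z(n)\neq n$, and returns $\bF$ if it finds one. On
the identity it runs forever. But a function with finite range confuses two
numerals, and if this function is below the identity, the value of the program is
forced below $\bF$. By continuity, the value on the identity is below $\bF$ too.

2) \emph{Run a Turing machine during the search}, and return $\bT$ if it halts.
This gives a term $U$ which equals $\bT$ if the machine halts, and lies below
$\bF$ otherwise.

3) \emph{Turn the inequality into an equation.} Solve $A=U\bT B$ and $B=U\bF A$.
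If $U=\bT$, then $A=\bT$ and $B=\bF$. If $U\sqle\bF$, then $A\sqle B\sqle A$.

\medskip
Several ingredients are borrowed. Finite approximations of the identity are
classical in domain theory \cite{Plotkin76,AC98}. Playing finite approximations
against the halting problem is the pattern of the Rice--Shapiro and
Myhill--Shepherdson theorems (see \cite{Odifreddi89}). The idea of looking at the
terms below a normal form comes from \cite{BMS}, and Selinger \cite{Selinger03}
already used antisymmetry to force equations between inconvertible terms. We have
not found the terms of 1)--3), or the resulting reduction, in the literature.

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $\M$ be a continuous model carried by a Scott domain, or a stable model, or a
strongly stable model. Then neither $\Th{\M}$ nor $\Thle{\M}$ is r.e. Moreover,
no consistent $\lambda$-theory containing $\Th{\M}$ is r.e.
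\end{thm}

Theorem~\ref{thm:main} contains all four items of Theorem~\ref{thm:BMS}, as well
as Theorems~2, 4 and~5 of \cite{BMS}. It also proves Conjectures~2, 3 and~4 of
that paper. Section~\ref{sec:prelim} lists the textbook facts we use, and the
whole proof is in Sections~\ref{sec:approx} and~\ref{sec:reduction}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Recursion in $\lambda$-calculus}

We follow the notation of \cite{Bare}. Let $\bI\equiv\lambda x.x$,
$\bT\equiv\lambda xy.x$ and $\bF\equiv\lambda xy.y$. Thus, for a boolean $B$, the
term $BMN$ reads ``if $B$ then $M$ else $N$''. A \emph{$\lambda$-theory} is a
congruence on terms containing $=_\beta$. It is consistent exactly when it does
not equate $\bT$ and $\bF$. We write $\num{n}$ for the $n$-th Church numeral, and
we fix closed terms $\Suc$ and $\bY$ with $\Suc\,\num{n}=_\beta\num{n+1}$ and
$\bY M=_\beta M(\bY M)$.

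Let $\Halt$ be the set of all $e\in\nat$ such that the $e$-th Turing machine
halts on the empty input. Its complement is not r.e. By Kleene's theorem that
total recursive functions are $\lambda$-definable \cite[Ch.~6]{Bare}, there are
closed terms $\Eq$ and $\bH$ such that
\[
\Eq\,\num{m}\,\num{n}=_\beta
\begin{cases}\bT&\text{if }m=n,\\ \bF&\text{otherwise,}\end{cases}
\qquad
\bH\,\num{e}\,\num{n}=_\beta
\begin{cases}\bT&\text{if machine $e$ halts within $n$ steps,}\\
\bF&\text{otherwise.}\end{cases}
\]

\subsection{The three semantics}

A \emph{Scott domain} is here a bounded complete algebraic cpo. We do not require
the set of compact elements to be countable. In a Scott domain any two elements
$x,y$ have a meet $x\sqcap y$. The three semantics are given by the following
Cartesian closed categories (see \cite{AC98,BE94}).

\begin{itemize}
\item \emph{Continuous.} The objects are cpo's and the morphisms are the Scott
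continuous functions, ordered pointwise.

\item \emph{Stable.} The objects are the \emph{DI-domains}. These are the Scott
domains in which $x\sqcap(y\sqcup z)=(x\sqcap y)\sqcup(x\sqcap z)$ whenever
$\{x,y,z\}$ is bounded, and in which the elements below any compact element are
finite in number (hence compact). The morphisms are the continuous functions
preserving meets of bounded pairs. They are ordered by Berry's order:
$f\le_s g$ if $f(x)=f(y)\sqcap g(x)$ for all $x\sqle y$.

\item \emph{Strongly stable.} The objects are DI-domains equipped with a family
of non-empty finite subsets, called \emph{coherent}. We need only one of the
axioms on this family: if $X$ is coherent, $X'$ is finite, each element of $X'$
is below an element of $X$, and each element of $X$ is above an element of $X'$,
then $X'$ is coherent. The morphisms are the continuous functions which send
coherent sets to coherent sets and preserve their meets. They are ordered by
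$\le_s$.
\end{itemize}

In each case the morphisms from $\D$ to $\D$ form a cpo $[\D\to\D]$, whose order
implies the pointwise order.

\subsection{Models}

A \emph{model} in one of these semantics is a triple $\M=(\D,Ap,\lambda)$, where
$Ap:\D\to[\D\to\D]$ and $\lambda:[\D\to\D]\to\D$ are morphisms with
$Ap\circ\lambda=id$. We write $ab$ for $Ap(a)(b)$, so that $\lambda(f)\,a=f(a)$.
Since morphisms are continuous, \emph{application is monotone in both arguments
and continuous in the second}.

The interpretation of terms in an environment $\rho$ is given by
\[
|x|_\rho=\rho(x),\qquad |MN|_\rho=|M|_\rho\,|N|_\rho,\qquad
|\lambda x.M|_\rho=\lambda(a\mapsto|M|_{\rho[x:=a]}).
\]
It is sound: $M=_\beta N$ implies $|M|_\rho=|N|_\rho$ for all $\rho$
\cite[Ch.~5]{Bare}. The theory $\Th{\M}$ (resp.\ $\Thle{\M}$) consists of the
pairs $(M,N)$ with $|M|_\rho=|N|_\rho$ (resp.\ $|M|_\rho\sqle|N|_\rho$) for all
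$\rho$. As $\D$ has at least two elements, $\Th{\M}$ is a consistent
$\lambda$-theory.

\begin{convention}
When computing in a model, we write a closed term for its interpretation. For
example, $\bI=\lambda(id)$.
\end{convention}

\section{Approximate identities}\label{sec:approx}

\begin{definition}
An \emph{approximate identity} of a model $\M=(\D,Ap,\lambda)$ is a non-empty
directed set $P\subseteq\D$ such that $\bigsqcup P=\bI$ and, for each $p\in P$,
the set $\{pa: a\in\D\}$ is finite.
\end{definition}

Note that $pa\sqle\bI a=a$ for all $p\in P$ and $a\in\D$. The following
construction is standard, and we include the details for completeness.

\begin{proposition}\label{prop:approx}
Every model as in Theorem~\ref{thm:main} has an approximate identity.
\end{proposition}

\begin{proof}
Let $E$ range over the finite sets of compact elements of $\D$. In the stable and
strongly stable cases, take only the downward closed ones. In all cases, these
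sets are closed under finite unions and every compact element belongs to one of
them. Put
\[
\pi_E(x)=\bigsqcup\{d\in E: d\sqle x\}.
\]
This join exists by bounded completeness. The function $\pi_E$ has finite range,
and it is continuous because $E$ is a finite set of compact elements. For the
pointwise order we have $\pi_E\sqle\pi_{E'}\sqle id$ whenever $E\subseteq E'$,
and $\bigsqcup_E\pi_E(x)=x$ by algebraicity.

It is enough to show that the $\pi_E$ form a directed subset of $[\D\to\D]$
bounded by $id$. Indeed, their supremum then lies pointwise between each $\pi_E$
and $id$, so it is $id$. Since $\lambda$ is continuous, the elements
$\lambda(\pi_E)$ then form an approximate identity. In the continuous case there
is nothing left to check.

In the other two cases, we claim that
\begin{equation}\label{eq:rigid}
\pi_E(x)=\pi_E(y)\sqcap x\qquad\text{whenever }x\sqle y.
\end{equation}
By distributivity, $\pi_E(y)\sqcap x=\bigsqcup\{d\sqcap x: d\in E,\ d\sqle y\}$.
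Each such $d\sqcap x$ belongs to $E$ and is below $x$, so
$\pi_E(y)\sqcap x\sqle\pi_E(x)$. The reverse inequality is clear.

For arbitrary $x,y$, applying \eqref{eq:rigid} to $x\sqcap y\sqle x$ gives
$\pi_E(x\sqcap y)=\pi_E(x)\sqcap x\sqcap y\sqsupseteq\pi_E(x)\sqcap\pi_E(y)$.
Being monotone, $\pi_E$ therefore preserves all non-empty finite meets. In the
strongly stable case it also sends coherent sets to coherent sets, since
$\pi_E(x)\sqle x$ for all $x$. Hence $\pi_E$ is a morphism. Finally,
\eqref{eq:rigid} says that $\pi_E\le_s id$, and for $E\subseteq E'$ and
$x\sqle y$ it yields
\[
\pi_E(y)\sqcap\pi_{E'}(x)=\pi_E(y)\sqcap\pi_{E'}(y)\sqcap x
=\pi_E(y)\sqcap x=\pi_E(x),
\]
that is, $\pi_E\le_s\pi_{E'}$.
\end{proof}

\section{Reducing the halting problem}\label{sec:reduction}

\subsection{An inequality}

\begin{notation}
For $e\in\nat$ we define the closed terms
\[
R_e\equiv\bY\Big(\lambda rzx.\;\Eq\,(zx)\,x\;
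\big(\bH\,\num{e}\,x\,\bT\,(r\,z\,(\Suc\,x))\big)\;\bF\Big),
\qquad U_e\equiv R_e\,\bI\,\num{0}.
\]
\end{notation}

Thus, for variables $z$ and $x$,
\begin{equation}\label{eq:R}
R_e\,z\,x=_\beta\Eq\,(zx)\,x\;
\big(\bH\,\num{e}\,x\,\bT\,(R_e\,z\,(\Suc\,x))\big)\;\bF.
\end{equation}
In words: if $zx\neq x$, return $\bF$; otherwise, if machine $e$ halts within $x$
steps, return $\bT$; otherwise, continue with $x+1$.

\begin{lemma}\label{lemma:U}\
\begin{itemize}
\item[(i)] If $e\in\Halt$, then $U_e=_\beta\bT$.
\item[(ii)] If $e\notin\Halt$, then $U_e\sqle\bF$ in every model with an
approximate identity.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $k$ be least such that machine $e$ halts within $k$ steps. By
\eqref{eq:R},
\[
R_e\,\bI\,\num{0}=_\beta\cdots=_\beta R_e\,\bI\,\num{k}=_\beta\bT.
\]

(ii) Let $P$ be an approximate identity. Fix $p\in P$ and put
$r_n=R_e\,p\,\num{n}$. Interpret \eqref{eq:R} with $z:=p$ and $x:=\num{n}$. Since
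$\bH\,\num{e}\,\num{n}=\bF$, we get for all $n$
\[
r_n=\Eq\,(p\,\num{n})\,\num{n}\;r_{n+1}\,\bF.
\]
From $p\,\num{n}\sqle\num{n}$ it follows that
\[
r_n\sqle\Eq\,\num{n}\,\num{n}\;r_{n+1}\,\bF=r_{n+1}\qquad\text{for all }n.
\]
Since $p$ takes finitely many values, there are $m\neq k$ with
$p\,\num{k}=p\,\num{m}\sqle\num{m}$. Hence
\[
r_0\sqle r_k\sqle\Eq\,\num{m}\,\num{k}\;r_{k+1}\,\bF=\bF.
\]
So $(\lambda z.R_e\,z\,\num{0})\,p\sqle\bF$ for every $p\in P$, and by continuity
\[
U_e=(\lambda z.R_e\,z\,\num{0})\,\bI
=\bigsqcup_{p\in P}(\lambda z.R_e\,z\,\num{0})\,p\sqle\bF.\qedhere
\]
\end{proof}

\subsection{An equation}

\begin{notation}
For $e\in\nat$ we let $A_e\equiv\bY(\lambda a.\,U_e\,\bT\,(U_e\,\bF\,a))$ and
$B_e\equiv U_e\,\bF\,A_e$.
\end{notation}

These closed terms are computable from $e$, and $A_e=_\beta U_e\,\bT\,B_e$.

\begin{lemma}\label{lemma:AB}\
\begin{itemize}
\item[(i)] If $e\in\Halt$, then $A_e=_\beta\bT$ and $B_e=_\beta\bF$.
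\item[(ii)] If $e\notin\Halt$, then $A_e=B_e$ in every model with an approximate
identity.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lemma:U}(i), $A_e=_\beta\bT\,\bT\,B_e=_\beta\bT$ and
$B_e=_\beta\bT\,\bF\,A_e=_\beta\bF$.

(ii) By Lemma~\ref{lemma:U}(ii) and monotonicity,
\[
A_e=U_e\,\bT\,B_e\sqle\bF\,\bT\,B_e=B_e=U_e\,\bF\,A_e\sqle\bF\,\bF\,A_e=A_e.
\qedhere
\]
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cT$ be a consistent $\lambda$-theory containing $\Th{\M}$, for instance
$\Th{\M}$ itself. By Proposition~\ref{prop:approx} and Lemma~\ref{lemma:AB},
\[
(A_e,B_e)\in\cT\iff e\notin\Halt.
\]
Hence $\cT$ is not r.e. Nor is $\Thle{\M}$, since its intersection with its
converse is $\Th{\M}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BMS}]
By definition, an effective model lives in one of the three semantics and is
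carried by a Scott domain, so Theorem~\ref{thm:main} applies. This gives (i). It
gives (iii) and (iv) without their hypotheses. It gives (ii) because
$\lambda_\beta$ and $\lambda_{\beta\eta}$ are r.e.
\end{proof}

\section{Applications}

\subsection{Graph models and incompleteness}

A graph model is a continuous model carried by a full powerset ordered by
inclusion. Such a poset is a Scott domain in our sense, whatever its cardinality.
Hence Theorem~\ref{thm:main} has the following special case, which includes
Conjectures~2, 3 and~4 of \cite{BMS}.

\begin{corollary}
No graph model and no effective continuous model has an r.e.\ equational theory.
In particular, the least equational theory of a graph model is not r.e.
\end{corollary}

We also recover the incompleteness theorem of \cite{CS09}, without assuming
extensionality.

\begin{corollary}
There is an equation outside $\lambda_{\beta\eta}$ which holds in all the models
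of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
The set $\{e: A_e=_{\beta\eta}B_e\}$ is r.e., and it is disjoint from $\Halt$ by
Lemma~\ref{lemma:AB}(i). So it omits some $e\notin\Halt$. For this $e$, the
equation $A_e=B_e$ holds in all these models, by Proposition~\ref{prop:approx}
and Lemma~\ref{lemma:AB}(ii).
\end{proof}

\subsection{What about arbitrary cpo's?}

Theorem~\ref{thm:main} proves Conjecture~1 of \cite{BMS} for the stable and the
strongly stable semantics. In the continuous semantics,
Section~\ref{sec:reduction} applies whenever the identity of the underlying cpo
is a directed supremum of continuous functions with finite range. Besides Scott
domains, this covers for example the bifinite domains. An arbitrary cpo need not
have this property, so we do not settle that conjecture, or the problem in
\cite{TLCA}, for all reflexive cpo's.

Finally, \cite{BMS} contains two structural results on graph models: the
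existence of an effective one with minimum theory, and a L\"owenheim--Skolem
theorem. They are separate from Theorem~\ref{thm:BMS}, and we have neither used
nor reproved them.

\begin{thebibliography}{99}

\bibitem{AC98}
R.~M. Amadio, P.-L. Curien, Domains and Lambda-Calculi, Cambridge University
Press, 1998.

\bibitem{Bare}
H.~P. Barendregt, The Lambda Calculus: Its Syntax and Semantics, revised edition,
North-Holland, 1984.

\bibitem{BMS}
C.~Berline, G.~Manzonetto, A.~Salibra, Effective $\lambda$-models versus
recursively enumerable $\lambda$-theories, Mathematical Structures in Computer
Science 19 (2009). Statements are numbered as in arXiv:0806.2264.

\bibitem{Berry78}
G.~Berry, Stable models of typed $\lambda$-calculi, in: ICALP 1978, LNCS 62,
Springer, 1978.

\bibitem{BE91}
A.~Bucciarelli, T.~Ehrhard, Sequentiality and strong stability, in: LICS 1991,
IEEE Computer Society Press, 1991.

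\bibitem{BE94}
A.~Bucciarelli, T.~Ehrhard, Sequentiality in an extensional framework,
Information and Computation 110 (1994) 265--296.

\bibitem{CS09}
A.~Carraro, A.~Salibra, Reflexive Scott domains are not complete for the
extensional lambda calculus, in: LICS 2009, IEEE Computer Society Press, 2009,
pp.~91--100.

\bibitem{TLCA}
F.~Honsell, Problem 22, TLCA List of Open Problems, 2007.

\bibitem{HR92}
F.~Honsell, S.~Ronchi Della Rocca, An approximation theorem for topological
lambda models and the topological incompleteness of lambda calculus, Journal of
Computer and System Sciences 45 (1992) 49--75.

\bibitem{Odifreddi89}
P.~Odifreddi, Classical Recursion Theory, North-Holland, 1989.

\bibitem{Plotkin76}
G.~D. Plotkin, A powerdomain construction, SIAM Journal on Computing 5 (1976)
452--487.

\bibitem{Selinger03}
P.~Selinger, Order-incompleteness and finite lambda reduction models, Theoretical
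Computer Science 309 (2003) 43--63.

\bibitem{Visser80}
A.~Visser, Numerations, $\lambda$-calculus and arithmetic, in: To H.~B. Curry:
Essays on Combinatory Logic, Lambda Calculus and Formalism, Academic Press, 1980,
pp.~259--284.

\end{thebibliography}
\end{document}
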